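# A short proof of Letellier's formula for the intersection E-polynomial of character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Letellier computed the intersection cohomology E-polynomial of the $\mathrm{GL}_n$-character variety of a punctured surface with local monodromies in closures of generic conjugacy classes. We give a short proof of his theorem in full generality, without assuming the semisimple case. The generating series that counts local systems with flags over $\mathbb F_q$ is an Euler product over cuspidal representations. Genericity implies that the coefficient we want is also a coefficient of its logarithm. The proof uses no value of a character of $\mathrm{GL}_n(\mathbb F_q)$ at a non-central element, and no irreducibility or non-emptiness theorem for character varieties.

## 1. Introduction

### The theorem

Fix $g\ge 0$ and $k,n\ge1$, and put $G=\mathrm{GL}_n(\mathbb C)$. Let $R\subset G^{2g+k}$ be the variety of solutions of

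$$[A_1,B_1]\cdots[A_g,B_g]\,c_1\cdots c_k=1, \tag{1}$$

where $[A,B]=ABA^{-1}B^{-1}$. Let $f:R\to G^k$ send a solution to $(c_1,\dots,c_k)$. For a conjugacy class $C=C_1\times\dots\times C_k$ of $G^k$, put

$$U_C=f^{-1}(\overline C),\qquad M_C=U_C/\!/G,\qquad d_C=(2g-2)n^2+2+\dim C .$$

The class $C$ is *generic* if $\prod_i\det C_i=1$ and, for $0<m<n$, no choice of $m$ eigenvalues from each $C_i$ (counted with multiplicity) has total product $1$. This is equivalent to [Le, Definition 3.1], because these choices are exactly the spectra on invariant subspaces of dimension $m$.

Let $IH^*_c$ denote compactly supported intersection cohomology, with Saito's mixed Hodge structure. Put

$$E^{ic}(X)=\sum_{i,j,m}(-1)^m\,h^{i,j}\big(IH_c^m(X)\big)\,u^iv^j,$$

and define $E(X)$ in the same way from $H_c^*(X)$. Both vanish if $X$ is empty.

We use the notation of [Mac] for symmetric functions, in $k$ sets of variables $X_i=(x_{i1},x_{i2},\dots)$, with the Hall pairing in each set. For an eigenvalue $t$ of $C_i$, let $\lambda_C(i,t)$ be the **transpose** of the partition formed by the sizes of its Jordan blocks. Put

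$$s_C=\prod_{i,t}s_{\lambda_C(i,t)}(X_i),\qquad h_C=\prod_{i,t}h_{\lambda_C(i,t)}(X_i).$$

Let $\tilde H_\lambda$ be the modified Macdonald polynomials, and let $a,l$ denote the arm and leg lengths of a box. Following [HLV1], define

$$\Omega(z,w)=\sum_\lambda\ \prod_{\square\in\lambda}\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}\ \prod_{i=1}^k\tilde H_\lambda(X_i;z^2,w^2),$$

$$\mathbb H(z,w)=(z^2-1)(1-w^2)\operatorname{Log}\Omega(z,w).$$

Here $\operatorname{Log}=\sum_{m\ge1}\frac{\mu(m)}m\,\psi_m\circ\log$, where $\mu$ is the Möbius function and $\psi_m$ raises $z$, $w$ and all $x_{ij}$ to the $m$-th power. If $C$ has type $\omega$, the function $\mathbb H_\omega$ of [Le] is $\langle\mathbb H,s_C\rangle$.

**Theorem 1** (Letellier [Le, Theorem 1.6]). *For every generic $C$, the polynomial $E^{ic}(M_C)$ depends only on $q=uv$, and*

$$E^{ic}(M_C)=q^{d_C/2}\,\big\langle\, \mathbb H(q^{-1/2},q^{1/2}),\,s_C\big\rangle .$$

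### Previous work

Hausel and Rodriguez-Villegas [HV] proved the case of one central class. Hausel, Letellier and Rodriguez-Villegas [HLV1] proved the semisimple case using the character table of $\mathrm{GL}_n(\mathbb F_q)$. Letellier's proof of the general case, the only one I know, uses:

1. the evaluation in [HLV1, Theorem 4.3.1] of sums of character values over all characters of a given type;
2. a comparison of point counts between resolutions and semisimple character varieties, proved with Deligne–Lusztig induction and the Fourier transform on $\mathfrak{gl}_n(\mathbb F_q)$;
3. irreducibility and non-emptiness results, resting on the connectedness theorem of [HLV2] and on Crawley-Boevey's work on the Deligne–Simpson problem [CB];
4. an extension of Katz's theorem to intersection cohomology;
5. Lusztig's formula for intersection cohomology stalks in terms of Kostka–Foulkes polynomials, and the orthogonality of Green polynomials.

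Mellit [Me] computed the Betti numbers in the semisimple case. Ballandras [Ba] deduced the intersection Betti numbers in general, using non-abelian Hodge theory. These results concern a different specialisation of $\mathbb H$.

### What is new

The theorem is Letellier's. The contribution here is a proof that uses none of items 1–5 and no previous result on character varieties.

The new part is the point count in §3. We derive an Euler product for arbitrary eigenvalues from Frobenius reciprocity (Proposition 2). We then obtain the generic count by taking a logarithm and comparing with a disc (Proposition 3). This one computation covers the semisimple varieties and all the resolutions, so it replaces both the count of [HLV1] and the comparison in item 2.

Euler products for trivial and unipotent monodromy appear in [HV, §3.8] and [Le, §6]. Scognamiglio [Sc] obtained a related plethystic formula for non-generic semisimple classes through the combinatorics of multitypes.

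The ideas in §4 are known, and we assemble them so that irreducibility is never needed. The resolutions are Letellier's, and the final inversion of the Kostka matrix is as in [Ba]. The smoothness statement in the proof of Lemma 5 rests on a classical tangent space calculation (see [Go]). Su [Su, Theorem 4.1] proves such a statement for reductive groups.

## 2. Standard results used

Besides basic facts about finite groups and Schur functions, we use the following.

**(A) Macdonald polynomials at $zw=1$.** Let $Y_q=(q^{-1/2},q^{-3/2},q^{-5/2},\dots)$, and let $XY_q$ be the alphabet of pairwise products. Then

$$s_\lambda(Y_q)=\prod_{\square\in\lambda}\frac{1}{q^{l+1/2}-q^{-a-1/2}},\qquad \tilde H_\lambda(X;q^{-1},q)=\frac{s_\lambda(XY_q)}{s_\lambda(Y_q)} .$$

The first identity is the hook formula [Mac, I.3, Example 2]. The second is the fact that Macdonald's $P_\lambda$ with equal parameters is $s_\lambda$ ([Mac, VI.4], [GH]).

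When $zw=1$, the denominator attached to a box in $\Omega$ equals $(z^{2a+1}-w^{2l+1})^2$. Hence

$$\Omega_q:=\Omega(q^{-1/2},q^{1/2})=\sum_\lambda s_\lambda(Y_q)^{2-2g-k}\prod_{i=1}^k s_\lambda(X_iY_q). \tag{2}$$

Its coefficients lie in $\mathbb Q(q)$ and have no poles at real $q>1$. We put

$$\mathbb H_q:=\mathbb H(q^{-1/2},q^{1/2})=q^{-1}(q-1)^2\operatorname{Log}\Omega_q .$$

**(B) Representations of $G_m=\mathrm{GL}_m(\mathbb F_q)$** (Green [Gr]; see [Ze, §§9–11] or [Mac, IV.4 and IV.6]). Parabolic induction makes the direct sum of the Grothendieck groups of complex representations of the $G_m$, $m\ge0$, into a ring. This ring is a tensor product of copies of the ring of symmetric functions, one for each irreducible cuspidal representation $\rho$. The element $s_1$ of that copy is $\rho$. The irreducible representations are the elements $V_{\boldsymbol\lambda}=\bigotimes_\rho s_{\boldsymbol\lambda(\rho)}$, where $\boldsymbol\lambda$ runs over the finitely supported functions from cuspidals to partitions.

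For a representation $V$ of $G_m$, write $|V|=m$ and $\delta(V)=q^{m^2/2}\dim V/|G_m|$. By the hook formula, the degree formula [Mac, IV, (6.7)] reads

$$\delta(V_{\boldsymbol\lambda})=\prod_\rho s_{\boldsymbol\lambda(\rho)}\big(Y_{q^{|\rho|}}\big). \tag{3}$$

**(C) Katz's theorem** [HV, Appendix]. Let $X$ be a separated scheme of finite type over a finitely generated subring $\mathcal O\subset\mathbb C$, and let $P$ be a polynomial. If $|X(\mathbb F_q)|=P(q)$ for every homomorphism from $\mathcal O$ to a finite field $\mathbb F_q$, then $E(X_{\mathbb C})=P(uv)$.

**(D) Spaltenstein varieties** ([Sp], [BM]). Let $\lambda,\nu$ be partitions of $m$. Let $N$ be a nilpotent endomorphism of $\mathbb C^m$ whose Jordan type is the transpose of $\nu$. Consider the variety of flags with $\dim F_j/F_{j-1}=\lambda_j$ and $NF_j\subset F_{j-1}$. It has dimension at most $\frac12(\sum\nu_j^2-\sum\lambda_j^2)$, and exactly $K_{\nu\lambda}$ components of that dimension. Here $(K_{\nu\lambda})$ is the unitriangular Kostka matrix, defined by $h_\lambda=\sum_\nu K_{\nu\lambda}s_\nu$.

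**(E) Mixed Hodge modules** [Sa]. For equidimensional $X$, normalise the intersection complex $IC_X$ to be $\mathbb Q$ in degree $0$ on the smooth locus. We use base change, the projection formula, and the compatibility of $IC$ with smooth pullback.

We also use the decomposition theorem for semismall maps ([BM], [GS, Theorem 5]) in the following form. Let $\pi:\tilde X\to X$ be projective, with $\tilde X$ smooth and irreducible. Suppose that $X$ is stratified by finitely many smooth connected subvarieties $D$ over which $\pi$ is topologically locally trivial. Suppose that the fibres over $D$ have dimension at most $e_D=\frac12(\dim\tilde X-\dim D)$, and have $K_D$ components of dimension $e_D$, each fixed by monodromy. Then

$$\pi_*\mathbb Q_{\tilde X}\cong\bigoplus_D IC_{\overline D}(-e_D)[-2e_D]^{\oplus K_D}.$$

**(F) Luna's theorem** [Lu]. If a complex reductive group acts freely on an affine variety, the quotient map is a principal bundle in the étale topology.

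## 3. Counting local systems with flags

Fix $r\ge1$ and a $k\times r$ array $\sigma=(\sigma_{ij})$ of non-zero elements of a field. Let $\mathcal A$ be the monoid of arrays $\alpha\in\mathbb Z_{\ge0}^{k\times r}$ whose rows all have the same sum, denoted $|\alpha|$. Order $\mathcal A$ entrywise. In this section $x_{ij}=0$ for $j>r$. Put

$$\sigma^\alpha=\prod_{i,j}\sigma_{ij}^{\alpha_{ij}},\qquad x^\alpha=\prod_{i,j} x_{ij}^{\alpha_{ij}},\qquad d_\alpha=(2g-2+k)|\alpha|^2+2-\sum_{i,j}\alpha_{ij}^2 .$$

The integer $d_\alpha$ is even. We write $[x^\alpha]$ for the coefficient of $x^\alpha$.

Let $\tilde U_{\sigma,\alpha}$ be the variety of solutions of (1) in $\mathrm{GL}_{|\alpha|}$ together with $k$ flags $0=F^i_0\subset\dots\subset F^i_r$ such that

$$\dim F^i_j/F^i_{j-1}=\alpha_{ij},\qquad (c_i-\sigma_{ij})F^i_j\subset F^i_{j-1}. \tag{4}$$

For $\alpha\neq0$, call $(\sigma,\alpha)$ *generic* if $\sigma^\alpha=1$ and $\sigma^\beta\ne1$ for all $\beta\in\mathcal A$ with $0<\beta<\alpha$.

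We first work over $\mathbb F_q$. Let $\omega_V:\mathbb F_q^\times\to\mathbb C^\times$ be the central character of an irreducible representation $V$. For a cuspidal $\rho$, define the alphabet

$$X_i^\rho=\big(\omega_\rho(\sigma_{ij})\,x_{ij}^{|\rho|}\big)_{1\le j\le r}.$$

**Proposition 2** (Euler product). *For every $\sigma$ over $\mathbb F_q$,*

$$Z:=\sum_{\alpha\in\mathcal A}q^{1-d_\alpha/2}\,\frac{|\tilde U_{\sigma,\alpha}(\mathbb F_q)|}{|G_{|\alpha|}|}\,x^\alpha=\prod_{\rho\ \mathrm{cuspidal}}\Omega_{q^{|\rho|}}\big(X_1^\rho,\dots,X_k^\rho\big).$$

*Proof.* Fix $\alpha$ with $|\alpha|=n$. Let $P_i=L_iN_i\subset G_n$ be the standard parabolic subgroup with blocks $\alpha_{i1},\dots,\alpha_{ir}$. Let $\tau_i\in L_i$ be the scalar $\sigma_{ij}$ on the $j$-th block. The elements $c_i$ satisfying (4) for the standard flag form the coset $\tau_iN_i$.

Let $\kappa_i\in\mathbb C[G_n]$ be the sum of $c_i$ over all pairs $(c_i,F^i)$ satisfying (4). It is central. Since averaging over $N_i$ projects a representation $V$ onto $V^{N_i}$,

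$$\operatorname{tr}(\kappa_i\mid V)=[G_n:P_i]\,|N_i|\operatorname{tr}(\tau_i\mid V^{N_i})=\frac{|G_n|}{|L_i|}\operatorname{tr}(\tau_i\mid V^{N_i}).$$

The number $|\tilde U_{\sigma,\alpha}(\mathbb F_q)|$ is the coefficient of $1$ in $\big(\sum_{A,B}[A,B]\big)^g\kappa_1\cdots\kappa_k$. By Schur orthogonality, $\sum_{A,B}[A,B]$ acts on an irreducible $V$ by $(|G_n|/\dim V)^2$. Taking the trace in the regular representation gives Frobenius's formula

$$\frac{|\tilde U_{\sigma,\alpha}(\mathbb F_q)|}{|G_n|}=\sum_{V\in\operatorname{Irr}G_n}\Big(\frac{|G_n|}{\dim V}\Big)^{2g-2+k}\prod_{i=1}^k\frac{\operatorname{tr}(\tau_i\mid V^{N_i})}{|L_i|}.$$

By Frobenius reciprocity, an irreducible representation $W_1\boxtimes\dots\boxtimes W_r$ of $L_i$ occurs in $V^{N_i}$ with multiplicity $[W_1\cdots W_r:V]$, the product being that of (B). The element $\tau_i$ acts on it by $\prod_j\omega_{W_j}(\sigma_{ij})$. Multiply the last display by $q^{1-d_\alpha/2}x^\alpha$ and sum over $\alpha$. The powers of $q$ are absorbed by $\delta$, and we get

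$$Z=\sum_V\delta(V)^{2-2g-k}\prod_{i=1}^k\Phi_i(V), \tag{5}$$

where

$$\Phi_i(V)=\sum_{W_1,\dots,W_r}[W_1\cdots W_r:V]\prod_{j=1}^r\delta(W_j)\,\omega_{W_j}(\sigma_{ij})\,x_{ij}^{|W_j|}.$$

Here $V$ and the $W_j$ run over the irreducible representations of all the $G_m$.

The representation $W=V_{\boldsymbol\nu}$ occurs in $\prod_\rho\rho^{|\boldsymbol\nu(\rho)|}$, so $\omega_W=\prod_\rho\omega_\rho^{|\boldsymbol\nu(\rho)|}$. By (3) and the homogeneity of Schur functions,

$$\delta(W)\,\omega_W(\sigma_{ij})\,x_{ij}^{|W|}=\prod_\rho s_{\boldsymbol\nu(\rho)}\big(\omega_\rho(\sigma_{ij})\,x_{ij}^{|\rho|}\,Y_{q^{|\rho|}}\big).$$

By (B), we have $[V_{\boldsymbol\nu_1}\cdots V_{\boldsymbol\nu_r}:V_{\boldsymbol\lambda}]=\prod_\rho\langle s_{\boldsymbol\nu_1(\rho)}\cdots s_{\boldsymbol\nu_r(\rho)},s_{\boldsymbol\lambda(\rho)}\rangle$. Now apply, for each $\rho$, the formula for a union of alphabets [Mac, I.5]:

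$$s_\lambda(Q_1\sqcup\dots\sqcup Q_r)=\sum_{\nu_1,\dots,\nu_r}\langle s_{\nu_1}\cdots s_{\nu_r},s_\lambda\rangle\prod_js_{\nu_j}(Q_j).$$

It gives

$$\Phi_i(V_{\boldsymbol\lambda})=\prod_\rho s_{\boldsymbol\lambda(\rho)}\big(X_i^\rho\,Y_{q^{|\rho|}}\big).$$

Substitute this and (3) into (5). The sum over $\boldsymbol\lambda$ factors over $\rho$, and by (2) the factors are as stated. The product converges formally because each $G_m$ has finitely many cuspidals. ∎

**Proposition 3.** *If $(\sigma,\alpha)$ is generic over $\mathbb F_q$ and $|\alpha|=n$, then*

$$|\tilde U_{\sigma,\alpha}(\mathbb F_q)|=|\mathrm{PGL}_n(\mathbb F_q)|\cdot q^{d_\alpha/2}\,[x^\alpha]\,\mathbb H_q .$$

*Proof.* Taking determinants in (1) shows that $x^\beta$ can occur in $Z$ only if $\sigma^\beta=1$. By genericity, $x^\alpha$ therefore does not occur in $(Z-1)^j$ for $j\ge2$. Hence

$$[x^\alpha]Z=[x^\alpha]\log Z.$$

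Write $\log\Omega_q=\sum_\beta\ell_\beta(q)x^\beta$. Put $S_m(\zeta)=\sum_{|\rho|=m}\omega_\rho(\zeta)$, the sum being over the cuspidals of $G_m$. Proposition 2 gives

$$[x^\alpha]Z=\sum_{m\mid\alpha}S_m(\sigma^{\alpha/m})\,\ell_{\alpha/m}(q^m), \tag{6}$$

where $m\mid\alpha$ means that $m$ divides every entry of $\alpha$. By genericity, $\sigma^{\alpha/m}$ has order exactly $m$. We claim that

$$S_m(\zeta)=(q-1)\frac{\mu(m)}m\qquad\text{whenever }\zeta\in\mathbb F_q^\times\text{ has order }m. \tag{7}$$

For $m=1$ this holds because $G_1$ has $q-1$ characters, all cuspidal.

For $m>1$, apply (6) to a disc: take $g=0$, $k=r=1$, $\sigma=\zeta$ and $\alpha=m$. This pair is generic. The left side of (6) is $0$, since (1) requires $c_1=1$ and (4) requires $c_1=\zeta$. By (2) and Cauchy's identity, the series for the disc is

$$\Omega_q=\sum_\lambda s_\lambda(Y_q)^2x^{|\lambda|}=\exp\sum_{j\ge1}\frac{p_j(Y_q)^2}{j}x^j .$$

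So $\ell_{m/e}(q^e)=\frac em\,p_m(Y_q)^2$ for $e\mid m$. As $p_m(Y_q)\neq0$, equation (6) becomes

$$\sum_{e\mid m}e\,S_e(\zeta^{m/e})=0.$$

Since $\zeta^{m/e}$ has order $e$ and $\sum_{e\mid m}\mu(e)=0$, claim (7) follows by induction on $m$.

Return to arbitrary $g$ and $k$. By (7), equation (6) says that $[x^\alpha]Z=(q-1)[x^\alpha]\operatorname{Log}\Omega_q$. Since $|G_n|=(q-1)|\mathrm{PGL}_n(\mathbb F_q)|$, this is the assertion. ∎

From now on we work over $\mathbb C$, and $q=uv$ in formulas for E-polynomials.

**Corollary 4.** *If $(\sigma,\alpha)$ is generic over $\mathbb C$ and $|\alpha|=n$, then*

$$E(\tilde U_{\sigma,\alpha})=E(\mathrm{PGL}_n)\cdot q^{d_\alpha/2}\,[x^\alpha]\,\mathbb H_q .$$

*Proof.* Let $\mathcal O\subset\mathbb C$ be generated by the $\sigma_{ij}^{\pm1}$ and the $(\sigma^\beta-1)^{-1}$ for $\beta\in\mathcal A$ with $0<\beta<\alpha$. Conditions (1) and (4) define $\tilde U_{\sigma,\alpha}$ over $\mathcal O$, and $(\sigma,\alpha)$ stays generic under every homomorphism to a finite field.

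By Proposition 3, all the point counts are given by one element of $\mathbb Q(q)$. It takes integer values at infinitely many integers, so it is a polynomial. Apply (C) to $\tilde U_{\sigma,\alpha}$ and to $\mathrm{PGL}_n$. ∎

## 4. From flags to intersection cohomology

Let $C$ be generic. Every point of $U_C$ is an irreducible tuple of matrices. Indeed, $c_i\in\overline C_i$ has the same eigenvalues as $C_i$, so taking the determinant of (1) on a proper non-zero invariant subspace would contradict genericity. By Schur's lemma, only scalars commute with a point of $U_C$.

**Lemma 5.** *The variety $U_C$ is empty or equidimensional, and $IC_{U_C}\cong f^*IC_{\overline C}$.*

*Proof.* We claim that the map

$$\Psi:U_C\times G^k\to\overline C,\qquad \big((A,B,c),T\big)\mapsto (T_i^{-1}c_iT_i)_i$$

is smooth of constant relative dimension. This implies the lemma. Equidimensionality is immediate. If $\iota:U_C\to U_C\times G^k$ is the section $T=1$ of the projection $\mathrm{pr}$, then $f=\Psi\iota$, and

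$$f^*IC_{\overline C}=\iota^*\Psi^*IC_{\overline C}\cong\iota^*IC_{U_C\times G^k}\cong\iota^*\mathrm{pr}^*IC_{U_C}=IC_{U_C}.$$

To prove the claim, define for $y\in\overline C$

$$\phi_y:G^{2g+k}\to \mathrm{SL}_n,\qquad \phi_y(A,B,T)=\prod_j[A_j,B_j]\prod_iT_iy_iT_i^{-1}.$$

The substitution $c_i=T_iy_iT_i^{-1}$ identifies $\Psi$ with the projection

$$\{(A,B,T,y)\in G^{2g+k}\times\overline C:\ \phi_y(A,B,T)=1\}\to\overline C .$$

By the relative Jacobian criterion, it suffices to show that each $\phi_y$ is a submersion along $\phi_y^{-1}(1)$. Let $\xi\in\mathfrak{gl}_n$ be orthogonal, for the trace form, to the image of $d\phi_y$ at such a point. We must show that $\xi$ is scalar.

Treat the $g+k$ factors of $\phi_y$ from left to right. Let $\gamma$ be one of them, and suppose that $\xi$ commutes with the earlier ones. Then $\operatorname{tr}(\xi\theta)=0$ for every first-order variation $(1+\varepsilon\theta)\gamma$ obtained by varying the variables of $\gamma$. Let $\eta\in\mathfrak{gl}_n$ be arbitrary.

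- Conjugating $\gamma$ by $1+\varepsilon\eta$ is such a variation, with $\theta=(1-\operatorname{Ad}\gamma)\eta$. So $\xi$ commutes with $\gamma$.
- If $\gamma=[A_j,B_j]$, replacing $A_j$ by $(1+\varepsilon\eta)A_j$ gives $\theta=(1-\operatorname{Ad}(\gamma B_j))\eta$. So $\xi$ commutes with $B_j$.
- If $\gamma=[A_j,B_j]$, replacing $B_j$ by $(1+\varepsilon\eta)B_j$ gives $\theta=(\operatorname{Ad}A_j-\operatorname{Ad}\gamma)\eta$. So $\xi$ commutes with $A_j$.

Thus $\xi$ commutes with all the $A_j$, $B_j$ and $c_i$, and is scalar. ∎

**Lemma 6.** $E^{ic}(U_C)=E(\mathrm{PGL}_n)\,E^{ic}(M_C)$.

*Proof.* The group $\mathrm{PGL}_n$ acts freely on the affine variety $U_C$, so $p:U_C\to M_C$ is a principal bundle by (F). Hence $M_C$ is empty or equidimensional, and $IC_{U_C}\cong p^*IC_{M_C}$. The projection formula gives

$$IH_c^*(U_C)=H_c^*(M_C,\ IC_{M_C}\otimes p_!\mathbb Q).$$

Partition $M_C$ into finitely many smooth connected locally closed subvarieties. On each of them, local trivialisations of $p$ identify $R^jp_!\mathbb Q$ with the constant variation of mixed Hodge structure $H^j_c(\mathrm{PGL}_n)$. These identifications agree on overlaps, because translations of a connected group act trivially on its cohomology.

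So on each piece, $p_!\mathbb Q$ is an iterated extension of the constant objects $H_c^j(\mathrm{PGL}_n)[-j]$. The lemma follows from the additivity of E-polynomials in distinguished triangles and over the pieces. ∎

**Proof of Theorem 1.** Let $\mathcal D$ be the finite set of conjugacy classes of $G^k$ with the same $k$ characteristic polynomials as the given class. They are all generic. We prove the theorem for all $C\in\mathcal D$ at once.

Given $C\in\mathcal D$, define $(\sigma,\alpha)$ as follows. In row $i$, for each eigenvalue $t$ of $C_i$, list the parts of $\lambda_C(i,t)$ as entries of $\alpha$, with $t$ as the corresponding entry of $\sigma$. Pad the rows to a common length with entries $\alpha_{ij}=0$, $\sigma_{ij}=1$. Then $(\sigma,\alpha)$ is generic.

The usual formula for the dimension of a centraliser gives $\dim C_i=n^2-\sum_j\alpha_{ij}^2$, so $d_\alpha=d_C$. The complete and monomial symmetric functions are dual bases, so $[x^\alpha]\mathbb H_q=\langle\mathbb H_q,h_C\rangle$. Thus Corollary 4 reads

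$$E(\tilde U_{\sigma,\alpha})=E(\mathrm{PGL}_n)\,q^{d_C/2}\,\langle\mathbb H_q,h_C\rangle. \tag{8}$$

Let $\tilde C$ be the variety of all $(c_i,F^i)_{1\le i\le k}$ satisfying (4). It is an affine bundle over a product of flag varieties, so it is smooth and irreducible. Its dimension is $\sum_i(n^2-\sum_j\alpha_{ij}^2)=\dim C$. The projection $\pi:\tilde C\to G^k$ is projective and $G^k$-equivariant, and its image lies in $\bigcup_{D\in\mathcal D}D$. By definition, $\tilde U_{\sigma,\alpha}=R\times_{G^k}\tilde C$.

A flag stable under $c_i$ is the direct sum of its intersections with the generalised eigenspaces of $c_i$. So the fibre of $\pi$ over a point of $D$ is the product, over all $(i,t)$, of the varieties in (D) with $\lambda=\lambda_C(i,t)$ and $\nu=\lambda_D(i,t)$. Its dimension is at most

$$e_D=\tfrac12(\dim C-\dim D)=\tfrac12(d_C-d_D),$$

and the number of its components of that dimension is

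$$K_{DC}=\prod_{i,t}K_{\lambda_D(i,t),\,\lambda_C(i,t)}.$$

Monodromy fixes these components, because centralisers in $G^k$ are connected. By (E),

$$\pi_*\mathbb Q_{\tilde C}\cong\bigoplus_{D\in\mathcal D}IC_{\overline D}(-e_D)[-2e_D]^{\oplus K_{DC}}.$$

Pull this back along $f$ and take compactly supported cohomology. Proper base change and Lemmas 5 and 6 give

$$E(\tilde U_{\sigma,\alpha})=E(\mathrm{PGL}_n)\sum_{D\in\mathcal D}K_{DC}\,q^{(d_C-d_D)/2}\,E^{ic}(M_D).$$

Compare this with (8), using $h_C=\sum_DK_{DC}\,s_D$. We obtain

$$\sum_{D\in\mathcal D}K_{DC}\Big(q^{-d_D/2}E^{ic}(M_D)-\langle\mathbb H_q,s_D\rangle\Big)=0\qquad\text{for every }C\in\mathcal D .$$

The matrix $(K_{DC})$ is a tensor product of Kostka matrices, so it is invertible. Hence every bracket vanishes, which is the theorem. ∎

## References

[Ba] M. Ballandras, *Intersection cohomology of character varieties for punctured Riemann surfaces*, J. Éc. polytech. Math. 10 (2023), 141–198.

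[BM] W. Borho, R. MacPherson, *Partial resolutions of nilpotent varieties*, Astérisque 101–102 (1983), 23–74.

[CB] W. Crawley-Boevey, *Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity*, Publ. Math. IHÉS 100 (2004), 171–207.

[GH] A. Garsia, M. Haiman, *A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion*, J. Algebraic Combin. 5 (1996), 191–244.

[Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984), 200–225.

[Gr] J. A. Green, *The characters of the finite general linear groups*, Trans. Amer. Math. Soc. 80 (1955), 402–447.

[GS] L. Göttsche, W. Soergel, *Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces*, Math. Ann. 296 (1993), 235–245.

[HLV1] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties*, Duke Math. J. 160 (2011), 323–400.

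[HLV2] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties II*, Adv. Math. 234 (2013), 85–128.

[HV] T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, with an appendix by N. M. Katz, Invent. Math. 174 (2008), 555–624.

[Le] E. Letellier, *Character varieties with Zariski closures of $\mathrm{GL}_n$-conjugacy classes at punctures*, Selecta Math. 21 (2015), 293–344. Numbering follows arXiv:1309.7662.

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973), 81–105.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Me] A. Mellit, *Poincaré polynomials of character varieties, Macdonald polynomials and affine Springer fibers*, Ann. of Math. 192 (2020), 165–228.

[Sa] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990), 221–333.

[Sc] T. Scognamiglio, *Cohomology of non-generic character stacks*, arXiv:2310.01306.

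[Sp] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Indag. Math. 38 (1976), 452–456.

[Su] T. Su, *Log Calabi–Yau compactifications of relative character varieties*, arXiv:2611.39056.

[Ze] A. Zelevinsky, *Representations of Finite Classical Groups: A Hopf Algebra Approach*, Lecture Notes in Math. 869, Springer, 1981.
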